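\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\dl}{\delta}
\newcommand{\Hm}{\mathcal{H}}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{The singular set of stationary harmonic maps into the two-sphere in the absence of cancellation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $u$ be a stationary harmonic map from a ball in $\R^3$ to the round two-sphere, without topological singularities. We prove that its singular set is countable provided that the non-holomorphic part of $\D u$ has squared Morrey norm less than $32\pi$. The energy and the density are unrestricted, so any number of bubbles may form at a singular point. The proof combines a compactness theorem for $\bar\p u$ along a line of concentration with a Carleman estimate in a complexified axial variable.
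\end{abstract}

\section{Introduction}

A map $u\in W^{1,2}(B_1,S^2)$, with $B_1\subset\R^3$, is \emph{stationary harmonic} if it is critical for the Dirichlet energy under both outer and inner variations. This means that
\[
\dv(u\times\D u)=0,\qquad \p_iT_{ik}(u)=0,\qquad\text{where }T_{ik}(u)=|\D u|^2\dl_{ik}-2\p_iu\cdot\p_ku .
\]
The ratio $\Theta(y,r)=r^{-1}\int_{B_r(y)}|\D u|^2$ then decreases to a density $\Theta(y)$ as $r\downarrow0$. In particular $\D u$ lies locally in the Morrey space $M^{2,1}$, whose norm is given by $\|f\|^2_{M^{2,1}}=\sup_{y,r} r^{-1}\int_{B_r(y)\cap B_1}|f|^2$.

\subsection{Small Morrey norm}

Wherever this norm is small, $u$ is smooth. This was proved by Evans \cite{E} for spheres and by Bethuel \cite{B93} for general targets, in every domain dimension $n$. Rivi\`ere and Struwe \cite{RS} derived it from the antisymmetry of the potential in a system $-\Delta u=\Omega\cdot\D u$, and Sharp \cite{Sh} obtained higher integrability for all such systems. It follows that the singular set $S$ of a stationary map satisfies $\Hm^{n-2}(S)=0$.

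\subsection{Large Morrey norm}

For minimisers one has $\dim S\le n-3$ \cite{SU}, and the same bound was long conjectured for stationary maps. Lin \cite{L} showed that the obstruction is the concentration of harmonic two-spheres along sets of codimension two. Recently Jiang, Li and Yu \cite{JLY} disproved the conjecture for smooth targets. They realise any compact null subset of a line as the singular set of a stationary map into $S^2\times T^3$, with a metric close to the product metric. Their map carries one bubble along the line, and the size of the bubble vanishes to infinite order on the given set. They make no claim for round or real-analytic targets.

\subsection{Statement of results}

Let $D(u)=(u\cdot\p_2u\times\p_3u,\ u\cdot\p_3u\times\p_1u,\ u\cdot\p_1u\times\p_2u)$. We say that $u$ has \emph{no topological singularities} if $\dv D(u)=0$. By \cite{B90}, this holds exactly when $u$ is a strong limit of smooth maps. Writing $\psi(u)=\p_1u+u\times\p_2u$ for the Cauchy--Riemann operator in the first two variables, we have
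\[
|\D u|^2-2D_3(u)=|\p_3u|^2+|\psi(u)|^2 .
\]
Consequently
\[
\Theta^\flat(y,r):=\frac1r\Big(\int_{B_r(y)}|\D u|^2-2\Big|\int_{B_r(y)}D(u)\Big|\Big)
\]
is the minimum of $r^{-1}\int_{B_r(y)}(|\p_3u|^2+|\psi(u)|^2)$ over all rotations of the coordinates. It measures the energy that is not accounted for by the degree.

\begin{theorem}\label{Main}
Let $u\in W^{1,2}(B_1,S^2)$ be a stationary harmonic map with no topological singularities. Then the set of singular points $y$ at which
\[
\limsup_{r\downarrow0}\Theta^\flat(y,r)<32\pi
\]
is at most countable.
\end{theorem}

\begin{cor}\label{cor}
If in addition $\|(\p_3u,\psi(u))\|^2_{M^{2,1}(B_1)}<32\pi$, then the singular set of $u$ is at most countable, whatever the size of $\|\D u\|_{M^{2,1}}$.
\end{cor}

The corollary is immediate from the theorem. To explain the constant, recall that at all but countably many singular points some blow-up concentrates on a line. If the line carries $Q_+$ holomorphic and $Q_-$ antiholomorphic bubbles, counted with degree, then $\Theta=16\pi(Q_++Q_-)$ while $\Theta^\flat\to32\pi\min(Q_+,Q_-)$. So, for these maps, the codimension three conjecture can fail only through cancellation between bubbles of opposite orientation.

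\begin{remark}
This falls short of the full conjecture for $S^2$. We treat neither cancellation nor domains of dimension $n\ge4$. We also need the hypothesis on $D(u)$, although by locality it is enough that $\dv D(u)$ have countable support.
\end{remark}

Here is the idea of the proof. Near the line, $u$ consists of a smooth background $v$ and a thin tube of bubbles. For a single bubble of complex size $\lambda(z)$ one expects $\lambda''\log(1/|\lambda|)$ to be proportional to $c(z)$, the restriction of $\psi(v)$ to the line. We prove an integrated form of this law for any number of bubbles, allowing them to collide and to pinch off. The main point is that $\psi(u)$ does not concentrate on the line (Proposition \ref{noconc}). An uncountable singular set then forces both $c$ and the thickness of the tube to vanish to infinite order somewhere. But $c$ is analytic up to an error controlled by the thickness, and the logarithm makes this error small enough for a Carleman estimate.

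Blowing up relative to a cylinder goes back to Simon \cite{Si}; see \cite{DHP} for a related excess analysis in the abelian Higgs model. The closest precedent for Proposition \ref{noflat} is Sz\'ekelyhidi's strong unique continuation theorem for minimal hypersurfaces \cite{Sz}. Decomposition into necks and bubbles is the method of \cite{L,LR,NV}, and the use of the equation for $\bar\p u$ across holomorphic bubbles is in the spirit of Topping \cite{T}. Complexifying one variable by solving a wave equation is Lewy's device \cite{Le}.

\section{Proof of Theorem \ref{Main}}\label{pMain}

We write $y=(x,z)\in\R^2\times\R$ and $\rho=|x|$. The index $b$ runs over $1,2$. All maps $u_j$ are stationary, have no topological singularities and have locally bounded energy. We pass to subsequences freely and often omit the index $j$. The facts we need about weak limits are collected in appendix \ref{limits}.

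A sequence is \emph{thin}, of multiplicity $Q\ge1$, if $|\D u_j|^2dy$ converges to $8\pi Q$ times length measure on the $z$-axis. A sequence of balls is thin if this holds after rescaling them to $B_1$ and rotating.

A \emph{frame} on a ball $B$ of radius $r$ consists of positively oriented Euclidean coordinates $(x,z)$ and a smooth harmonic \emph{background} $v:B\to S^2$ with $r|\D v|\le\eta_0$, where $\eta_0$ is a small fixed constant. Given a frame, put
\[
w=u-v,\qquad \Psi=\p_1w+u\times\p_2w,\qquad c(z)=\psi(v)(0,z),
\]
\[
X^2=r^{-3}\int_B\big(|w|^2+\rho^2|\D w|^2\big),\qquad \e^2=X^2+r^{-1}\int_B\big(|\p_3w|^2+|\Psi|^2\big).
\]
Let $X(B)$ and $\e(B)$ be the infima over all frames. Frames are compared and normalised in appendix \ref{frames}.

We deduce the theorem from two propositions. The first is proved in section \ref{plimit}.

\begin{prop}\label{limit}
Let $u_j$ be thin in $B_1$, of multiplicity $Q$, with frames for which $\e_j=O(a_j)$, where $a_j\to0$. In normalised frames, $a_j^{-2}\rho^2|\D w_j|^2$ and $a_j^{-2}|\p_3w_j|^2$ converge to a continuous function $I\ge0$ and a measure $K$ on the axis. These have the following properties.
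\begin{enumerate}
\item If $B\Subset B_1$ has radius $r$ and its diameter $Z$ lies on the axis, then the limit points of $\e(B)^2/a_j^2$ lie between $r^{-3}\int_ZI+r^{-1}K(Z)$ and $2r^{-3}\int_ZI+r^{-1}K(\overline Z)$.
\item We have $(I')^2\le8IK$. Also $I$ vanishes at any limit of points of density at least $16\pi Q$.
\item If $c_j=o(a_j|\log a_j|^{1/2})$ in $C^3_{loc}$, then $K=E\,dz$ and $I''=4E$ for a constant $E$.
\item If $a_j=o(|c_j(0)|)$ and $c_j/|c_j(0)|$ converges smoothly to a constant, then $I''=6K-2E$ for a constant $E$.
\end{enumerate}
The limits obtained on overlapping balls agree.
\end{prop}

Suppose that the set in Theorem \ref{Main} is uncountable. Densities lie in $8\pi\mathbb N$, so it contains an uncountable set $P$ with constant density and no isolated points. By appendix \ref{limits} this density is $16\pi Q$ for some integer $Q$. Moreover, by Lemma \ref{descend} and the bound on $\Theta^\flat$, every thin blow-up at a point of $P$ has degree $\pm Q$. Hence $\e\to0$ along it.

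For $y\in P$ choose a frame on $B_r(y)$ with $\e\le2\e(B_r(y))$, in which $y$ has height $0$. If the axis meets $B_{r/2}(y)$, then $c$ extends holomorphically to $|z|\le\kappa r$ for a fixed $\kappa>0$, and we set
\[
G(y,r)=\e(B_r(y))+r\sup_{z\in\mathbb C,\,|z|\le\kappa r}|c(z)|>0 .
\]
Otherwise set $G=1$. The second proposition is proved in section \ref{pflat}.

\begin{prop}\label{noflat}
There is no $y\in P$ with $G(y,r)=O(r^N)$ for every $N$.
\end{prop}

We shall repeatedly use the following construction. Suppose that $a_j=G(y_j,r_j)\to0$ and that, for each $t>0$, the balls $B_{tr_j}(y_j)$ are thin with $G(y_j,tr_j)=O(a_j)$. After rescaling, $c_j/a_j$ converges in normalised frames to an entire function $c$, and part 3 of Proposition \ref{limit} applies. By part 1 and Lemma \ref{compare}, the ratio $G(y_j,tr_j)/a_j$ is asymptotically comparable to
\begin{equation}\label{Glim}
\Big(t^{-3}\int_{-t}^tI+E\Big)^{1/2}+t\sup_{|z|\le\kappa t}|c| .
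\end{equation}
Taking $t=1$ shows that $I$ and $c$ are not both zero.

\begin{lemma}\label{max}
Let $y\in P$, $s\in\{\frac12,\frac32,\dots\}$ and $g(r)=r^{-s}G(y,r)$. There are $\dl,C>0$ such that
\[
\sup_{[r,R]}g\le C\big(g(r)+g(R)\big)
\]
whenever $r<R\le\dl$ and $G(y,\cdot)\le\dl$ on $[r,R]$.
\end{lemma}

\begin{proof}
For $\Lambda$ large we claim that $g(r)\le\frac12\sup_{[r/\Lambda,\Lambda r]}g$, provided that $r$ and the values of $G$ on this interval are small. Otherwise we obtain a limit for which \eqref{Glim} is at most $Ct^s$ for all $t>0$. Since $s$ is not an integer, $c=0$. Letting $t\to0$ gives $E=0$ and $I=0$, a contradiction.

Thus the supremum over $[r,R]$ is reached within a factor $\Lambda$ of an endpoint. By Lemma \ref{compare}, $G(y,r')\le C_\Lambda G(y,r)$ for $r/\Lambda\le r'\le r$. The lemma follows on applying these two facts to $[r/\Lambda,R]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
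\emph{Step 1: $G(y,r)=O(r^{1/2})$ for every $y\in P$.} Take $s=\frac12$. Let $y_j\to y$ in $P\setminus\{y\}$ and put $r_j=|y_j-y|$. The blow-up along $r_j$ is thin, so $G(y,tr_j)\to0$ locally uniformly in $t$. Let $R_j\le\dl$ be maximal, up to a factor $2$, such that $G(y,\cdot)\le\dl$ on $[r_j,R_j]$. Then $R_j/r_j\to\infty$.

If $g(R_j)=O(g(r_j))$, Lemma \ref{max} gives a limit at scale $r_j$ in which \eqref{Glim} is $O(t^{1/2})$ for large $t$. So $c=0$. But $I$ is a non-negative polynomial of degree at most two which vanishes at two points, so $I=0$ as well. This is impossible.

Hence $g(r_j)=o(g(R_j))$, and $G(y,r)\le C(r/R_j)^{1/2}$ on $[r_j,R_j]$. If $R_j\to0$, the blow-up along $R_j$ is a cone, so this decay forces it to be thin. Then $G(y,tR_j)\to0$ locally uniformly in $t$, contrary to the choice of $R_j$. So $R_j$ stays away from zero, which proves the claim.

\emph{Step 2: the order of vanishing.} Fix $y\in P$ and $s$. If $\liminf_{r\to0}g=0$, Lemma \ref{max} gives $g(r)\le Cg(R)$ for all small $r\le R$. Otherwise it gives $g(R)\le Cg(r)$ for all small $r\le R$. The first alternative holds for $s=\frac12$, by Step 1. It cannot hold for all $s$, by Proposition \ref{noflat}. So there are an integer $m\ge1$ and constants $C,r_0$ with
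\begin{equation}\label{order}
C^{-1}(r/R)^{m+1/2}\le\frac{G(y,r)}{G(y,R)}\le C(r/R)^{m-1/2}\qquad(r\le R\le r_0).
\end{equation}
We may also require that $G(y,r_0)\le1$ and $\Theta(y,r_0)\le16\pi Q+1$. The same $m,C,r_0$ work on an uncountable subset $P'\subset P$.

For any $y_j\in P'$ and $r_j\to0$, formulas \eqref{Glim} and \eqref{order} show that the limit has $I=0$ and $c=c_0z^{m-1}$ with $c_0\ne0$. Now choose distinct points $y_j,y_j'\in P'$ with $r_j=|y_j-y_j'|\to0$. If $m\ge2$, then \eqref{order} at $y_j'$ makes $c$ vanish at the limit of $y_j'$, which is $\pm1$. So $m=1$.

\emph{Step 3: convexity.} For $y$ in the open segment from $y_j$ to $y_j'$, let $d(y)$ be the distance to the nearer end and put $W(y)=B_{d(y)/2}(y)$. By \eqref{order}, $\e(W(y))\le Cd(y)^{1/2}$. Choose $p_j$ maximising $\e(W(y))d(y)^{-1/4}$ up to a factor $2$. Rescale by $d(p_j)$ and put $a_j=\e(W(p_j))$.

By \eqref{order} and Lemma \ref{compare}, the axes at either end turn through an angle $O(r_j^{1/2})$ at scales below $r_j$. So the rescaled maps are thin along the segment, which converges to an interval or a half-line. Since $m=1$, part 4 of Proposition \ref{limit} applies along it.

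The choice of $p_j$ bounds the average of $I$ over $W(y)$ by $Cd^{5/2}$, and that of $K$ by $Cd^{1/2}$. Letting $d\to0$ in $I''=6K-2E$ gives $E=0$. Hence $II''\ge\frac34(I')^2$, that is, $I^{1/4}$ is convex. It tends to zero at each finite end and grows at most like $d^{5/8}$. So $I=0$ and $K=0$. This contradicts part 1 of Proposition \ref{limit} for the ball $W(p_j)$.
\end{proof}

\section{Proof of Proposition \ref{noflat}}\label{pflat}

Suppose that $G(0,r)=O(r^N)$ for all $N$. By Lemma \ref{compare} the axes converge to a line through $0$, which we take as the $z$-axis. With this axis there are backgrounds $v_r$ on $B_r$ for which $\e$ and $\sup_{|z|\le\kappa r}|c|$ are $O(r^N)$ for all $N$. Every derivative of $v_r$ is bounded on $B_{r/2}$, uniformly in $r$.

For an integer $\tau$ and $z\ne0$ put $h=|z|/\tau$. Let $e_\tau(z)$ be the infimum of $\e$ on $B_h(0,z)$ over all backgrounds, with the axis kept fixed. Consider the statement
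\[
\mathcal P(\tau,r):\qquad e_\tau(z)\le e^{-\tau^{3/4}}(|z|/r)^{\tau/2}\quad\text{for }0<|z|\le r .
\]
Given $\tau_0$, we can arrange $\mathcal P(\tau_0,1)$ by dilating $u$ sufficiently. We shall show that if $\tau_0$ is large then, successively for $\tau=\tau_0,2\tau_0,4\tau_0,\dots$,
\begin{equation}\label{improve}
\mathcal P(\tau,r)\ \Longrightarrow\ M:=\sup_{0<|z|\le r}e_\tau(z)|z|^{-\tau-1/2}\le r^{-\tau}.
\end{equation}
The conclusion of \eqref{improve} implies $\mathcal P(2\tau,r(1-\tau^{-1/8}))$, so we can iterate with $r\ge\frac12$ throughout. All the balls involved are uniformly close to thin ones of multiplicity $Q$, because this integer cannot jump from one $\tau$ to the next. Thus a whole segment is singular, which contradicts $\Hm^1(S)=0$.

To prove \eqref{improve}, suppose that it fails at some stage for a sequence $\tau_0\to\infty$. The number $M$ is finite by our flatness assumption. Choose $z_*$ with $a:=M|z_*|^{\tau+1/2}\le2e_\tau(z_*)$. Since $M>r^{-\tau}$, we have
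\[
|\log a|\ge\tfrac12\tau^{3/4},\qquad \tau(r-|z_*|)\to\infty .
\]

\emph{Removing the bubbles.} On each ball $B_h(0,z)$ take the improved background of Lemma \ref{refit}. Glue these backgrounds to each other and to $u$ with a partition of unity at scale $h$, so that the resulting map $\tilde u$ equals $u$ for $\rho\ge h/4$. The residual $\mathcal R=\Delta\tilde u+|\D\tilde u|^2\tilde u$ is supported in $\rho\le h/4$, and
\begin{equation}\label{res}
|\D^k\mathcal R|\le C_k\,\mu\, h^{-2-k},\qquad\text{where }\mu=\tau^{-3/8}M|z|^{\tau+1/2}.
\end{equation}
Comparison with the $v_r$ shows that $\tilde u$ is smooth at the origin and that $\psi(\tilde u)(0,z)$ vanishes there to infinite order.

The map $\tilde u$ is as close as we wish to a constant in $C^{10}(\{|x|\le2,\ |z|\le r\})$. For $\tau_0$ this follows from the dilation. By $\mathcal P$, passing from $\tau$ to $2\tau$ changes $\tilde u$ by at most $C\tau^{10}e^{-\tau^{3/4}}$ in this norm.

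\emph{Complexifying.} For each $z$ solve the wave equation
\[
U_{tt}=\Delta_xU+(\p_bU\cdot\p_bU-U_t\cdot U_t)U,\qquad U|_{t=0}=\tilde u,\quad U_t|_{t=0}=i\p_z\tilde u .
\]
Here $U$ takes values in $\mathbb C^3$ and the product is bilinear. The data are small, so there is a smooth solution for $|t|\le1$, $|x|\le2-|t|$, with uniform bounds in $C^7$.

The function $Y=U_t-iU_z$ solves the linearised wave equation, with $Y=0$ and $Y_t=\mathcal R$ at $t=0$. By \eqref{res} and the energy inequality, $\|Y\|_{H^{l+1}_x}\le C\mu h^{-1-l}$ for $l\le2$. In two dimensions $\|f\|_\infty^2\le C\|f\|_{L^2}\|f\|_{H^2}$, so
\[
|Y|+|\D_xY|\le C\mu h^{-2}.
\]
Each derivative in $z$ costs a further factor $h^{-1}$.

Put $\zeta=z+it$ and $f_k(\zeta)=\p_z^k\psi(U)(0,z,t)$ for $0\le k\le3$. Then
\[
|\bar\p f_k|\le CM\tau^{k+13/8}|\operatorname{Re}\zeta|^{\tau-k-3/2}.
\]
Both $\bar\p f_k$ and the restriction of $f_k$ to the real axis vanish to infinite order at $0$, so $f_k$ does too. We may therefore apply the Cauchy--Pompeiu formula to $\zeta^{k-\tau}f_k$ on the disc $|\zeta|\le r$. Note that
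\[
\int_0^{2\pi}\!\!\int_0^\infty\frac{|\cos\theta|^{\tau-5}}{\sqrt s\,|se^{i\theta}-1|}\,ds\,d\theta\le C\tau^{-1/2}\log\tau .
\]
For real $z$ with $|z|\le r-1/\tau$ we obtain
\begin{equation}\label{carleman}
h^{k+1}|f_k(z)|\le C\tau^{1/8}(\log\tau)\,M|z|^{\tau+1/2}+Cr^{-\tau}|z|^{\tau+1}.
\end{equation}

\emph{Conclusion.} Rescale $B_h(0,z_*)$ to unit size. On every bounded part of the axis we then have $\e=O(a)$. By \eqref{carleman},
\[
\|c\|_{C^3}=O(a\tau^{1/8}\log\tau)=o(a|\log a|^{1/2}).
\]
So part 3 of Proposition \ref{limit} holds along the whole line.

In the rescaled variable, $e_\tau/a$ is bounded in the limit by $e^{z}$ or by $e^{-z}$. The normalised axis is displaced from the fixed one by $a$ times an affine function. This function obeys the same exponential bound, so it vanishes. The polynomial $I$ vanishes for the same reason, and hence so does $K$. Thus $e_\tau(z_*)=o(a)$, a contradiction. \qed

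\section{Proof of Proposition \ref{limit}}\label{plimit}

We need the following compactness statement, which is proved in section \ref{pnoconc}. Strings and their degrees are defined in appendix \ref{limits}.

\begin{prop}\label{noconc}
Let $u_j$ be a string in $B_1$ whose multiplicity and degree both equal $Q$. Let $v_j$ be backgrounds with $\eta_j=\|\D v_j\|_{C^1}\to0$. Suppose that
\[
\int_{B_1}\big(|\p_3w_j|^2+|\Psi_j|^2\big)\le a_j^2\to0,\qquad \eta_jX_j=o(a_j).
\]
Then no limit of the measures $a_j^{-2}|\Psi_j|^2dy$ charges the axis.
\end{prop}

\begin{proof}[Proof of Proposition \ref{limit}]
We work in normalised frames. Since $\Psi_j\to0$, the degree is $Q$. Proposition \ref{noconc} and Lemma \ref{normal} give
\begin{equation}\label{Psi}
\Psi=o(a)\quad\text{in }L^2_{loc}.
\end{equation}
Part 1, the continuity of $I$ and the agreement on overlaps now follow from Lemma \ref{normal}. The second half of part 2 follows from Lemma \ref{growth}.

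We use the notation $q,\alpha_k,\beta_k$ of appendix \ref{frames} and write $T=T(w)$. Fix a radial cut-off $\chi(x)$ equal to $1$ near $0$. Write $f\simeq g$ if $\int\chi(f-g)\,dx=o(a^2)$ as a distribution in $z$. Quadratic terms supported off the axis are negligible in this sense. So are $q$, $\rho|\beta|$, $|\beta_3|$ and $|w||\Psi|$ when they are multiplied by a derivative of $v$.

Test \eqref{S} with the fields $\rho^2e_3$, $(x,0)$, $(-x_2,x_1,0)$ and $e_3$, each multiplied by $\chi$ and by a function of $z$. With a prime denoting $\p_z$, this gives
\begin{align}
(\rho^2T_{33})'&\simeq2x_bT_{3b}, &(x_bT_{3b})'&\simeq2|\p_3w|^2+2\alpha_b\cdot\beta_b,\label{vir}\\
(x_1T_{32}-x_2T_{31})'&\simeq2(\alpha_2\cdot\beta_1-\alpha_1\cdot\beta_2), &T_{33}'&\simeq2\p_b\alpha_3\cdot\beta_b.\label{flux}
\end{align}
By \eqref{Psi}, $|x_b\p_bw|^2\simeq\frac12\rho^2|\D w|^2$. The first identity and the Cauchy--Schwarz inequality therefore give $(I')^2\le8IK$.

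Next we express the right-hand sides in terms of $c$. Since $w\cdot u=q=-w\cdot v$, expanding the triple products gives
\[
\beta_1=v\times\beta_2+w\times\Psi+(w\cdot\p_2v)w-(\p_2q)v .
\]
So $\beta_1$ may be replaced by $v\times\beta_2$ when it is paired with a tangent field that tends to zero. Also $v\cdot\dv\beta=0$ by \eqref{N}. Testing this with $x_b$ shows that $\int\chi\,v\cdot\beta_b\,dx=O(a^2)$ as a distribution. Using $\p_b\alpha_3=v\times\p_b\p_3v+\p_bv\times\p_3v$, whose last term is parallel to $v$, we obtain
\begin{equation}\label{force}
\begin{gathered}
\alpha_b\cdot\beta_b\simeq\p_1v\cdot\beta_2-\p_2v\cdot\beta_1\simeq c\cdot\beta_2,\\
\alpha_1\cdot\beta_2-\alpha_2\cdot\beta_1\simeq(v\times c)\cdot\beta_2,\qquad \p_b\alpha_3\cdot\beta_b\simeq c'\cdot\beta_2 .
\end{gathered}
\end{equation}

The degree gives one more identity. By direct expansion,
\begin{align*}
|\D_xw|^2&=|\Psi|^2+2u\cdot\p_1w\times\p_2w+(w\cdot\p_2v)^2,\\
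u\cdot\p_1w\times\p_2w&=\big\{D_3(u)-D_3(v)+\p_1(\alpha_2\cdot w)-\p_2(\alpha_1\cdot w)\big\}\\
&\qquad+\p_1v\cdot\beta_2-\p_2v\cdot\beta_1+3qD_3(v).
\end{align*}
Off the axis, join $v$ to $u$ by short geodesics. The pulled-back area forms then differ by the differential of a one-form $-\alpha\cdot w+O(|w|^2+|w||\D w|)$. So on almost every slice the expression in braces integrates against $\chi$ to $4\pi Q+o(a^2)$. Here we use that the degree is the same on almost all slices.

Define the distributions
\[
F=\lim a^{-2}\int2\chi\,c\cdot\beta_2\,dx,\qquad E=\lim a^{-2}\Big(8\pi Q-\int\chi T_{33}\,dx\Big).
\]
The identities above show that these limits exist and satisfy
\[
I''=4K+2F,\qquad E=K-F,\qquad E'=-\lim a^{-2}\int2\chi\,c'\cdot\beta_2\,dx .
\]
In part 3, estimate \eqref{log} gives $F=0$ and $E'=0$, as required.

In part 4 we write $c'=f_1c+f_2\,v\times c+f_3v$ on the axis, where $f_1,f_2,f_3\to0$ smoothly. By \eqref{vir}--\eqref{force} and the bound on $v\cdot\beta_b$, the pairings of $\beta_2$ with $c$, $v\times c$ and $v$ are all $O(a^2)$ as distributions. So again $E'=0$, and eliminating $F$ gives $I''=6K-2E$.
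\end{proof}

\section{Proof of Proposition \ref{noconc}}\label{pnoconc}

Call a ball of radius $r$ \emph{$\sigma$-bad} if $\int_B|\p_3u|^2\ge\sigma r$. The next lemma is proved in section \ref{pbad}.

\begin{lemma}\label{bad}
Let $u_j$ be a string in $B_1$, with backgrounds such that $\int|\p_3w_j|^2\le a_j^2\to0$. Fix $\sigma>0$. Then the sum of the radii of any disjoint family of $\sigma$-bad balls in a fixed compact subset of $B_1$ is $o(a_j^2)$.
\end{lemma}

We prove Proposition \ref{noconc} by induction on $Q$. It is enough to work in $|z|\le\frac12$.

\emph{Step 1: the neck.} Lemma \ref{bad} remains true for some sequence $\sigma_j\to0$. We let it tend to zero slowly enough that the radii of $\sigma_j$-bad balls tend to zero. Let $\lambda$ and $y(z)=(x(z),z)$ be as in appendix \ref{limits}. Let $r_z$ be the larger of $\lambda(y(z))$ and the largest radius of a $\sigma_j$-bad ball centred at $y(z)$.

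Fix $\dl>0$. By Lemma \ref{descend} there are $R$ large and $s<\dl$ such that, for large $j$, all the balls $B_r(y(z))$ with $Rr_z\le r\le8s$ are as close to thin as we wish. In particular we can arrange that
\[
|x(z)-x(z')|\le\dl\max(|z-z'|,Rr_z).
\]
Define $\xi_b(z)=\inf_{z'}\big(x_b(z')+\dl|z-z'|+\dl Rr_{z'}\big)$. Then $\xi$ is $2\dl$-Lipschitz and $|\xi(z)-x(z)|\le2\dl Rr_z$. Put
\[
\Lambda=e^{1/\dl},\qquad \ell(z)=\sup_{z'}\big(Rr_{z'}-|z-z'|/\Lambda\big)_+ .
\]
Let $(\varrho,\theta)$ be polar coordinates about $\xi(z)$. Our choice of $R$ and $s$ also ensures that $\varrho|\D u|\le\dl$ on the \emph{neck} $\ell(z)<\varrho<2s$.

Choose a cut-off $\varphi(\varrho,z)$, logarithmic in $\varrho$, with the following properties. It is supported in $\{2\ell\le\varrho\le s,\ |z|\le\frac23\}$, it equals $1$ on $\{\Lambda\ell\le\varrho\le s/\Lambda,\ |z|\le\frac12\}$, and $\varrho|\D\varphi|\le C\dl$. If $\ell$ has zeros, we first add a positive constant to it and afterwards let that constant tend to zero. We claim that
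\begin{equation}\label{neck}
\int\varphi|\Psi|^2\le C\dl a^2 .
\end{equation}

Let $W_k$ be the projection of $\p_kw$ to $T_uS^2$. It differs from $\p_kw$ by $O(\eta|w|)$. Since $u$ and $v$ are harmonic, the covariant divergence and curl of $W$ are $O(\eta|w|/\varrho)$ on the neck. Put $\hat W_k=W_k-i\,u\times W_k\in\mathbb C^3$, so that $u\times$ becomes multiplication by $i$. Expand
\[
f:=\hat W_3=\sum_mf_me^{im\theta},\qquad g:=\hat W_1+i\hat W_2=\sum_mg_me^{i(m+1)\theta}.
\]
Up to errors $O(\dl(|f|+|g|)+\eta|w|)/\varrho$, the pair $(f,g)$ solves the elliptic system
\[
\p_3g=(\p_1+i\p_2)f,\qquad \p_3f=-(\p_1-i\p_2)g .
\]
Interior estimates bound $\varrho\D f$ and $\varrho\D g$ by $Ca$ in $L^2(\operatorname{spt}\varphi)$. Since $|\xi'|\le2\dl$, in the coordinates $(\varrho,\theta,z)$ we get
\begin{equation}\label{modes}
\p_\varrho f_m-\frac m\varrho f_m-\p_zg_m=\mathcal E_m,\qquad \p_\varrho g_m+\frac{m+1}\varrho g_m+\p_zf_m=\mathcal E'_m,
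\end{equation}
where $\varrho\mathcal E$ and $\varrho\mathcal E'$ have norm at most $C\dl a$ in $L^2(\operatorname{spt}\varphi)$. Modulo the terms involving these errors,
\[
\p_\varrho\big[\varrho^2(|f_m|^2-|g_m|^2)\big]-2\varrho^2\p_z\operatorname{Re}(\bar f_m\cdot g_m)=2\varrho\big[(m+1)|f_m|^2+m|g_m|^2\big].
\]
Multiply by $\varphi$ if $m\ge0$ and by $-\varphi$ if $m<0$, integrate in $\varrho$ and $z$, and sum over $m$. This bounds $\int\varphi\sum_{m\ne0}|g_m|^2\varrho\,d\varrho\,dz$ by $C\dl a^2$.

The remaining mode $g_0$ is controlled by the conservation law $\dv(u\times\D w+w\times\D v)=0$. Let
\[
N(\varrho,z)=-\frac1{2\pi}\int_{|x-\xi(z)|<\varrho}(u\times\p_3w+w\times\p_3v)\,dx .
\]
Hardy's inequality gives $\|N/\varrho^2\|_{L^2}\le Ca$. The divergence theorem and $\int\p_\theta w\,d\theta=0$ give
\[
\p_\varrho N=\varrho\operatorname{Im}f_0,\qquad \p_zN=-\varrho\operatorname{Im}g_0,
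\]
up to errors bounded by $C\varrho\int(\dl|f|+\eta|w|)\,d\theta$. Now take the imaginary part of the first equation in \eqref{modes} with $m=0$, multiply it by $\varphi N$ and integrate by parts. We find
\[
\int\varphi\big(|\operatorname{Im}f_0|^2+|\operatorname{Im}g_0|^2\big)\varrho\,d\varrho\,dz\le C\dl a^2 .
\]
Finally $\operatorname{Re}g=u\times\operatorname{Im}g$, the same relation holds for $e^{-i\theta}g$, and $u$ oscillates by $O(\dl)$ on each circle. So $\operatorname{Re}g_0$ obeys the same bound. This proves \eqref{neck}.

\emph{Step 2: inside the neck.} Up to a null set, the region $\varrho\le\Lambda\ell$ is covered by the balls $B_{Ar_z}(y(z))$, where $A=C\Lambda R$. Consider first those $z$ for which $B_{r_z}(y(z))$ is $\sigma_j$-bad. By Vitali's lemma, monotonicity and Lemma \ref{bad}, the corresponding balls carry total energy $o(a^2)$.

For any sequence of the remaining $z$, rescale $B_{r_z}(y(z))$ to unit size. By Lemma \ref{descend} the limit has energy $8\pi Q$ and degree $Q$. So it consists of a holomorphic map $\phi(x)$ and finitely many lines, each with degree equal to its multiplicity, which is less than $Q$.

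Fix $L\gg A$ and normalise the pair $(\p_3u,\psi(u))$ in $L^2(B_{2L})$. Off the lines it converges smoothly to a pair $(f,g)$ of tangent fields along $\phi$, with
\[
\p_3g=(\D_1+i\D_2)f,\qquad \p_3f=-(\D_1-i\D_2)g .
\]
Here $\D_b$ is the covariant derivative and $i=\phi\times$. Lines have zero capacity and $f,g\in L^2$, so the system holds across the lines. It follows that $(\D_1^2+\D_2^2+\p_3^2)g=D_3(\phi)g$. Since $D_3(\phi)\ge0$, the function $|g|$ is subharmonic.

By the inductive hypothesis, applied with constant backgrounds, the convergence to $g$ is strong in $L^2_{loc}$. When $Q=1$ there are no lines and no hypothesis is needed. The mean value inequality now gives, for large $j$,
\begin{equation}\label{cell}
\int_{B_L\cap\{|x|\le CA\}}|\psi(u)|^2\le\frac{C'A^2}{L^2}\int_{B_{2L}}\big(|\p_3u|^2+|\psi(u)|^2\big).
\end{equation}

By the last part of Lemma \ref{descend}, we can cover the balls under consideration by regions as on the left of \eqref{cell}, so that the balls on the right have overlap bounded independently of $L$. In the original scale, replacing $(\p_3u,\psi(u))$ by $(\p_3w,\Psi)$ costs $C_L\eta^2r_z^3$ on each ball. The limiting energy does not lie on a single line, so $r_z^3\le C_L\int\rho^2|\D w|^2$ over that ball. The total cost is therefore at most $C_L\eta^2X^2=o(a^2)$.

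Taking $L$ large and adding \eqref{neck}, we conclude that
\[
\limsup_j a_j^{-2}\int_{\rho<s/2\Lambda,\ |z|<1/2}|\Psi|^2\le C\dl .
\]
Since $\dl$ is arbitrary, the proof is complete. \qed

\section{Proof of Lemma \ref{bad}}\label{pbad}

Again we use induction on the multiplicity $Q$. Bad balls have radius $O(a^2)$. Put $k=a^{1/2}$. Enlarge each bad ball to the largest concentric ball $B$, of radius $r$, with $\int_B|\p_3w|^2=kr$. Then $r\le a^{3/2}$, and the original ball is much smaller than $B$.

By Vitali's lemma it suffices to show, for any sequence of such $B$, that the bad balls inside $5B$ have total radius $o(kr)$. Rescale $B$ to $B_1$. Then
\begin{equation}\label{small}
R^{-1}\int_{B_R}|\p_3u|^2\le Ck\qquad\text{for }1\le R\le2/k .
\end{equation}
If the limit contains no line of multiplicity $Q$, we apply the inductive hypothesis near each of its lines. There are no bad balls elsewhere.

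Suppose instead that it contains such a line. The line passes through the centre, and all the balls in \eqref{small} are thin by Lemma \ref{descend}. Let $a'$ be the maximum of $\sqrt k$ and the numbers $R^{-1/2}X(B_R)$, for dyadic $R\in[16,1/k]$. Form the limits $I$ and $K$ of Lemma \ref{normal} on $B_{16}$, with normalisation $a'$. There are two cases.

If $a'/\sqrt k\to\infty$, then at a maximising $R$ we have $X(B_{2R})\le2X(B_R)$. So $X(B_{R/2})/X(B_R)\to2$ by Lemma \ref{growth}. This forces $R=16$, and the same lemma shows that $I>0$ everywhere.

If $a'=O(\sqrt k)$, we sum the differences between successive backgrounds to get $|\D v|=O(a')$ on compact subsets of $B_{16}$. Hence $I''=4K$, and $\{I=0\}$ is an interval, possibly degenerate or empty. Clearly $K$ vanishes in its interior. An atom of $K$ at an endpoint would make $I$ vanish linearly there, which is incompatible with $(I')^2\le16IK$. So $K(\{I=0\})=0$.

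In both cases, the bad balls in a small enough neighbourhood of $\{I=0\}$ have total radius at most an arbitrarily small multiple of $k$.

On a compact subset of $\{I>0\}$, Lemma \ref{growth} gives $\lambda(y(z))\ge(a')^{3/2}\gg k$. So Lemma \ref{descend} applies at every scale $r\ge\lambda(y(z))$. It shows that each bad ball lies in one of the balls $B'=B_{C\lambda(y(z))}(y(z))$, and that limits on such balls contain only lines of multiplicity less than $Q$. By induction, the bad balls in $B'$ have total radius $o(1)\int_{2B'}|\p_3u|^2$, uniformly in $z$. Summing over a cover with bounded overlap gives $o(k)$. \qed

\appendix

\section{Weak limits}\label{limits}

We use the following results of Lin \cite{L} and Lin--Rivi\`ere \cite{LR}. A bounded sequence of stationary maps into $S^2$ subconverges weakly to a weakly harmonic map $\phi$, and smoothly off a closed rectifiable set $\Sigma$. Moreover
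\[
|\D u_j|^2dy\rightharpoonup|\D\phi|^2dy+\vartheta\,\Hm^1|_\Sigma,
\]
where $\vartheta$ is almost everywhere a sum of energies of harmonic spheres. Thus $\vartheta\in8\pi\mathbb N$.

Blow-ups at a point are cones. They consist of a homogeneous harmonic map and finitely many rays, so $\Theta(y)\in8\pi\mathbb N$. If points $y_j\to y$ have the same density as $y$, then the blow-up along $|y_j-y|$ is a cone about two points. It is therefore translation invariant, and hence thin.

If $\p_3u_j\to0$ in $L^2_{loc}$, then stationarity makes the limit independent of $z$. In that case $\phi$ is a smooth harmonic map of $x$, and $\Sigma$ consists of vertical lines with multiplicities $\vartheta/8\pi$. We call $u_j$ a \emph{string} if the only such line is the $z$-axis. Thin sequences are strings, by Lemma \ref{refit}.

Since $\dv D(u_j)=0$, almost all horizontal discs across a given line have the same degree $d$ relative to $\phi$. We call $d$ the \emph{degree} of the line. The measures $D_3(u_j)dy$ concentrate on the line with density $4\pi d$. In particular, $\Theta^\flat\to16\pi(Q-|d|)$ along a thin blow-up.

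For a string of multiplicity $Q$ put
\[
\lambda(y)=\inf\{r:\Theta(y,r)\ge16\pi Q-1\}.
\]
Let $y(z)$ minimise $\lambda$ on a small fixed horizontal disc about the axis at height $z$.

\begin{lemma}\label{descend}
Let $u_j$ be a string of multiplicity $Q$ and degree $d$. Then $Q-d$ is even.

Let $y_j$ converge to a point of the axis and let $\lambda(y_j)\le r_j\to0$. Suppose that $r^{-1}\int_{B_r(y_j)}|\p_3u_j|^2\to0$ uniformly for $r\ge r_j$. Then the limit at scale $r_j$ is independent of $z$, with total energy $8\pi Q$ per unit length and total degree $d$. If $r_j/\lambda(y_j)\to\infty$, it is thin.

If $y_j=y(z_j)$ and $r_j=\lambda(y_j)$, all its lines have multiplicity less than $Q$. In this case, whenever $|z-z_j|=O(r_j)$, we have for large $j$
\[
|x(z)-x(z_j)|\le Cr_j,\qquad C^{-1}r_j\le\lambda(y(z))\le Cr_j,
\]
where $y(z)=(x(z),z)$ and $C$ depends only on $Q$.
\end{lemma}

\begin{proof}
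By monotonicity, $\Theta(y_j,Rr_j)$ lies between $16\pi Q-1$ and $16\pi Q+o(1)$ for every $R\ge1$. The energy per unit length of the limit is a multiple of $8\pi$, so it equals $8\pi Q$. If $r_j/\lambda(y_j)\to\infty$, the lower bound holds for all $R>0$, so the limit is thin. The degree is an integer which cannot jump between comparable scales, so it remains $d$.

A line of multiplicity $Q$ in the limit would give points at height $z_j$ with $\lambda=o(r_j)$. This is impossible when $r_j$ is the minimum of $\lambda$ on that slice. The last two estimates follow from the translation invariance of the limit and the compactness of the family of such limits.

It remains to prove the parity statement. Choose a slice without singular points on which the maximal function of $\int|\p_3u_j|^2dx$ tends to zero, and take the limit at scale $\lambda(y(z_j))$. A harmonic sphere has energy $8\pi$ times the absolute value of its degree. The claim follows by induction on $Q$.
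\end{proof}

\section{Frames}\label{frames}

Put $q=\frac12|w|^2$, $V=|\D v|^2$, $\alpha_k=v\times\p_kv$ and $\beta_k=w\times\p_kw$. Subtracting the conservation laws for $v$ from those for $u$ gives
\begin{align}
v\times(\Delta w+Vw)&=-\dv\beta,\label{N}\\
\p_iT_{ik}(w)&=-2\alpha_k\cdot\dv\beta+2V\p_kq.\label{S}
\end{align}
To see \eqref{S}, note that its left side equals $2\Delta v\cdot\p_kw+2\p_kv\cdot\Delta w$, and use $\Delta v=-Vv$, $v\cdot w=-q$ and \eqref{N}.

Throughout this appendix, $u_j$ is thin in a ball of unit size and has frames with $X\to0$. Then $\D v\to0$ smoothly in the interior. All estimates hold on smaller balls and for large $j$. Note that $\int|\beta|\le CX$ and $\int\rho|\beta|\le CX^2$.

\begin{lemma}\label{compare}
Two frames with $X\le a$ have axes within $Ca$ of each other, and backgrounds within $C_ka$ in $C^k$. The backgrounds extend holomorphically to a fixed complex neighbourhood, where they also differ by at most $Ca$.
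\end{lemma}

\begin{proof}
The difference of the backgrounds is $O(a)$ in $L^2$ and solves a linear elliptic system with uniformly analytic coefficients, so the estimates of \cite[Chapter 6]{M} apply. The energy measure has second moment $O(a^2)$ about both axes, and has definite mass near each part of the limit line. This gives the bound on the axes.
\end{proof}

\begin{lemma}\label{refit}
Let $\mu=X|\log X|^{-1/2}$. Then $\int|\p_3w|^2\le CX$, and for test functions $\phi$,
\begin{equation}\label{log}
\Big|\int\phi\cdot\beta_k\Big|\le C\mu\|\phi\|_{C^2}.
\end{equation}
There is a background $v'=v+O(X)$ with $\|u-v'\|_{H^{-4}}\le C\mu$. Consequently $u-v'=O(\mu)$ smoothly away from the axis, and two such backgrounds agree to order $\mu$ where they overlap.
\end{lemma}

\begin{proof}
For the first claim, test \eqref{S} with $\chi(x)\big(\zeta(z)x,-\frac12\zeta'(z)\rho^2\big)$. It gives $\int|\beta_3|\le CX^{3/2}$, which proves \eqref{log} for $k=3$.

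For $k=b$, let $\omega(\rho)$ be a smooth logarithmic cut-off, equal to $1$ for $\rho\le X^{1/2}$ and to $0$ for $\rho\ge X^{1/4}$. Then $\|x_b\omega\|_{H^2}\le C|\log X|^{-1/2}$. Test \eqref{N} with $x_b\omega\phi$. The left side is $O(\mu)$. The right side is $\int\phi\cdot\beta_b+O(X^{3/2})$, because $\int\rho|\beta|\le CX^2$.

Let $\mathcal L$ be the Jacobi operator of $v$, that is, the tangential part of $\Delta+V$. We have $w=w^\top-qv$ with $\int q\le CX^2$. So \eqref{N} and \eqref{log} give $\|\mathcal Lw^\top\|_{H^{-6}}\le C\mu$. As $\D v$ is small, we can write $w^\top$ as a Jacobi field $w_0=O(X)$ plus a term that is $O(\mu)$ in $H^{-4}$. The implicit function theorem provides a harmonic map $v'=v+w_0+O(X^2)$. The last assertions follow from interior estimates for the difference of two smooth solutions.
\end{proof}

Suppose that $X=O(a)$ with $a\to0$. We call the frames \emph{normalised} if $w=o(a)$ smoothly away from the axis and $\int\chi\,x|\D w|^2dx=o(a)$ as a distribution in $z$.

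\begin{lemma}\label{normal}
Frames can be normalised by a change of size $O(X)$. If $\int|\p_3w|^2=o(a^2)$, the axis turns by $o(a)$ in this change. The normalised axis and background are unique up to $o(a)$. On every smaller ball centred on the axis they minimise both $X^2$ and $\int|\p_3w|^2$, up to $o(a^2)$, among frames for which these are $O(a^2)$.

The limits $I$ of $a^{-2}\rho^2|\D w|^2$ and $H$ of $a^{-2}|w|^2$ are measures on the axis, and $H\le I$. If $a^{-2}|\p_3w|^2$ has a finite limit $K$, then $I$ and $H$ are continuous functions with
\[
(I')^2\le16IK,\qquad (H')^2\le4HK.
\]
If moreover $\D v=O(a)$, then $I''=4K$.
\end{lemma}

\begin{proof}
Take the background from Lemma \ref{refit}. Testing \eqref{S} with $\chi\zeta x_be_3$ and $\chi\zeta e_b$ gives
\[
\Big(\int\chi x_b|\D w|^2dx\Big)'=\int\chi T_{3b}\,dx+o(a),\qquad \Big(\int\chi T_{3b}\,dx\Big)'=o(a).
\]
So the first moment is affine up to $o(a)$, and we remove it by moving the axis. Afterwards $\int\chi T_{3b}\,dx=o(a)$ as well. The first identity gives the bound on the turning.

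By Lemma \ref{compare}, any competing frame differs from this one by $O(a)$. When we expand the squares, the cross terms involve the two moments above or the pairing of $w$ with a smooth function. All of these are $o(a)$, since $w=o(a)$ in $L^1$. This proves minimality, and uniqueness follows in the same way.

The inequality $H\le I$ is Hardy's. The two identities \eqref{vir} use only $X=O(a)$ and $\p_3w=O(a)$. The first gives $|I'|\le4\sqrt{IK}$ as measures. So $I$ has bounded variation, and then $I'$ is absolutely continuous with respect to $dz$. The same argument applies to $H$. The second identity and \eqref{log} give the last claim.
\end{proof}

\begin{lemma}\label{growth}
\begin{enumerate}
\item Let $u_j$ be thin in $B_2$, with $X(B_2)=O(a)$ for $a=X(B_1)$. Suppose that $\int_{B_2}|\p_3(u-v)|^2=o(a^2)$, where $v$ is either constant or a background with $\|u-v\|_{L^2}=O(a)$. Then $I$ is a positive constant and $X(B_{1/2})/X(B_1)\to2$.
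\item Suppose in Lemma \ref{normal} that $K$ is finite and $I(z_0)>0$. If $y_j\to(0,z_0)$, then $\lambda(y_j)\ge a_j^{3/2}$ for large $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
For part 1, let $v'$ be a normalised background. Then $\p_3(v'-v)$ is $o(a)$ weakly and solves a linear elliptic system with right side $o(a)$. So $\p_3(u-v')=o(a)$ in $L^2_{loc}$. Let $t$ be the slope of a nearly optimal axis. Applying Lemma \ref{normal} to a vertical axis, with normalisation $a+t$, shows that $t=O(a)$ and that the normalised axis has slope $o(a)$. Hence $K=0$, so $I$ and $H$ are constant. Since $X(B_1)=a$ we have $I>0$, and the ratio follows by scaling.

Suppose that part 2 fails. Then the balls $B_r=B_r(y_j)$ with $a^{7/5}\le r\le 2r_0$ are thin, by Lemma \ref{descend}. For small fixed $r_0$ we claim that
\[
X(B_{r/2})\ge2^{3/4}X(B_r)
\]
at all dyadic $r\le r_0$ in this range. For fixed $r$ this follows from the continuity of $I+H$. So a first failure would occur at radii $r\to0$. At such a radius $X(B_r)\ge car^{-3/4}$ with $c>0$, while $r^{-1}\int|\p_3w|^2\le Ca^2/r=o(X(B_r)^2)$. Summing the geometric series of changes of background shows that the original $v$ is admissible in part 1. So part 1 rules out the failure.

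It follows that $X(B_r)\ge ca^{-1/20}$ for $r$ comparable to $a^{7/5}$. This is absurd, since $X$ is bounded.
\end{proof}

\end{document}
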